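\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pf}{\medskip\noindent{\it Proof:}\;}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.}\;}

\begin{document}
\begin{center}
{\bf\Large Semi-Classical Wavefront Sets and the Converse of Egorov's Theorem}
\end{center}

\noindent
Claude. Autonomous unpublished manuscript

\begin{abstract}
We prove that a diffeomorphism of phase space for which Egorov's Theorem holds with remainder $o(h^{1/3})$ is symplectic.
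The exponent is sharp: every volume preserving diffeomorphism which is compactly isotopic to the identity is quantized by unitary operators with remainder $\cO(h^{1/3}),$ and these operators transport the semi-classical wavefront set exactly.
In the homogeneous theory, every diffeomorphism of the cosphere bundle isotopic to the identity is induced on wavefront sets by a unitary operator, and the threshold is one third of a derivative.
\end{abstract}

\section{Introduction}
This article is about which transformations of phase space can be quantized, and how accurately.
A unitary semi-classical Fourier integral operator $U$ associated to the graph of a symplectomorphism $\kappa$ satisfies
\begin{equation}\label{iwf}
WF_h(Uu)=\kappa(WF_h(u))
\end{equation}
and Egorov's Theorem,
\begin{equation}\label{ieg}
U^{-1}Op_h(a)U=Op_h(a\circ\kappa)+\cO_{L^2\to L^2}(h);
\end{equation}
see \cite{E}, \cite{A}, \cite{Zw}.
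Both formulas make sense for any diffeomorphism $\kappa,$ and we ask whether they force it to be symplectic.
The converse theorems of Duistermaat and Singer \cite{DuS}, Zelditch \cite{Ze}, and Christianson \cite{Ch} start from an order preserving isomorphism of the whole calculus and read off the Poisson bracket from commutators.
If only the norm of the remainder in (\ref{ieg}) is known, that argument needs it to be $o(h).$

We show that the true threshold is $h^{1/3}.$
If (\ref{ieg}) holds with remainder $o(h^{1/3}),$ then $\kappa$ is symplectic (Theorem \ref{trig}).
On the other hand, let $\kappa$ be any volume preserving diffeomorphism joined to the identity by a compactly supported isotopy.
Then there are unitary operators satisfying (\ref{ieg}) with remainder $\cO(h^{1/3})$ and satisfying (\ref{iwf}) exactly (Theorem \ref{tflex}).
Among such isotopic maps, (\ref{iwf}) characterizes those which preserve volume.
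For H\"ormander's wavefront set even this constraint disappears: every diffeomorphism of the cosphere bundle isotopic to the identity occurs (Theorem \ref{thom}).

Section \ref{sprel} fixes the notation.
Section \ref{swf} treats operators satisfying (\ref{iwf}), and Section \ref{srig} contains the converse of Egorov's Theorem.
The unitary operators are constructed in Section \ref{sflex}, and Section \ref{shom} carries both results over to the homogeneous calculus.

\section{Preliminaries}\label{sprel}
The letter $X$ stands for $\R^n$ or a compact connected $n$-dimensional manifold without boundary, with $n\geq 2.$
We write $L^2(X)$ for the square integrable half-densities, $\Omega$ for the Liouville volume form on $T^*X,$ and $\vol$ for its measure.
Families of functions and operators are defined for small $h>0,$ and no regularity in $h$ is assumed.
Remainders are measured in the $L^2$ operator norm unless another norm is indicated.

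On $\R^n$ we let $Op_h$ be the Weyl quantization.
On a compact manifold we add up the Weyl quantizations in finitely many charts, each multiplied on both sides by a real cutoff $\psi_i,$ with $\sum\psi_i^2=1.$
Then $Op_h(1)=I,$ real symbols give self-adjoint operators, and $Op_h(a)=Op_1(a(x,h\xi)).$
We use the following standard facts, for which see \cite{DS} and \cite{Zw}.
For $a,b,c\in C_c^\infty(T^*X),$ with $c=1$ near $\supp b,$
\begin{equation}\label{calc}
\begin{gathered}
Op_h(a)Op_h(b)=Op_h(ab)+\cO(h),\qquad (I-Op_h(c))Op_h(b)=\cO(h^\infty),\\
[Op_h(a),Op_h(b)]=\frac hi Op_h(\{a,b\})+\cO(h^2).
\end{gathered}
\end{equation}
These estimates also hold in the norm $h^n\|\cdot\|_{\tr},$ and
\begin{equation}\label{trace}
\begin{gathered}
\|Op_h(a)\|\leq\sup|a|+o(1),\qquad \|Op_h(a)\|_{\tr}=\cO(h^{-n}),\\
(2\pi h)^n\tr Op_h(a)=\int a\,d\vol+\cO(h).
\end{gathered}
\end{equation}

A family of functions or operators is {\it tempered} if its norm is $\cO(h^{-k})$ for some $k.$
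For tempered $u,$ a point $z\in T^*X$ lies outside $WF_h(u)$ if $\|Op_h(a)u\|=\cO(h^\infty)$ for some $a\in C_c^\infty(T^*X)$ with $a(z)\neq0.$
The same estimate then holds for every $a\in C_c^\infty(T^*X\setminus WF_h(u)).$
In the terminology of \cite{A} this is the finite part of the semi-classical wavefront set.

\begin{Lem}\label{lrank}
Let $b\in C_c^\infty(O),$ where $O\Subset T^*X$ is open.
Then $Op_h(b)=F+R$ with $\rank F\leq(2\pi h)^{-n}(\vol O+o(1))$ and $\|R\|_{\tr}=\cO(h^\infty).$
\end{Lem}

\pf
Take $c\in C_c^\infty(O;[0,1])$ equal to $1$ near $\supp b,$ and let $\Pi$ be the spectral projection of $Op_h(c)$ for $[1-h,\infty).$
Then $\rank\Pi\leq(1-h)^{-2}\tr Op_h(c)^2$ and
\[\|(I-\Pi)Op_h(b)\|_{\tr}\leq h^{-1}\|(I-Op_h(c))Op_h(b)\|_{\tr}.\]
By (\ref{calc}) and (\ref{trace}) we can take $F=\Pi Op_h(b).$
\epf

\section{Transport of the Semi-Classical Wavefront Set}\label{swf}
Let $\kappa:T^*X_1\to T^*X_2$ be a homeomorphism.

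\begin{Def}
A family of invertible operators $U:L^2(X_1)\to L^2(X_2)$ transports wavefront sets by $\kappa$ if $U$ and $U^{-1}$ are tempered and (\ref{iwf}) holds for every tempered $u.$
\end{Def}

Equality in (\ref{iwf}) amounts to one inclusion for $(U,\kappa)$ and the same inclusion for $(U^{-1},\kappa^{-1}).$
Each of them is an operator estimate.

\begin{Lem}\label{lcrit}
A tempered family $U$ satisfies $WF_h(Uu)\subset\kappa(WF_h(u))$ for all tempered $u$ if and only if
\begin{equation}\label{crit}
Op_h(a)U(I-Op_h(b))=\cO(h^\infty)
\end{equation}
for all $a,b\in C_c^\infty$ with $b=1$ near $\kappa^{-1}(\supp a).$
\end{Lem}

\pf
Assume the inclusion.
For each $h$ choose a unit vector $v$ on which the operator in (\ref{crit}) attains at least half of its norm.
The wavefront set of $u=(I-Op_h(b))v$ misses $\kappa^{-1}(\supp a).$
Hence $Op_h(a)Uu=\cO(h^\infty),$ which is (\ref{crit}).

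Assume (\ref{crit}) and let $z\notin WF_h(u).$
Take $b$ supported outside $WF_h(u)$ and equal to $1$ near $z.$
For $a$ supported close enough to $\kappa(z)$ we get $Op_h(a)Uu=Op_h(a)UOp_h(b)u+\cO(h^\infty)=\cO(h^\infty).$
\epf

\begin{Lem}\label{lvol}
If some family transports wavefront sets by $\kappa,$ then $\kappa$ preserves volume.
\end{Lem}

\pf
Let $K\subset T^*X_2$ be compact and let $O\Subset T^*X_1$ be an open neighborhood of $\kappa^{-1}(K).$
Choose $a\in C_c^\infty(\kappa(O);[0,1])$ equal to $1$ on $K,$ and $b\in C_c^\infty(O)$ equal to $1$ near $\kappa^{-1}(\supp a).$
By (\ref{crit}),
\[Op_h(a)=Op_h(a)UOp_h(b)U^{-1}+\cO(h^\infty).\]
By Lemma \ref{lrank}, all but $(2\pi h)^{-n}(\vol O+o(1))$ singular values of $Op_h(a)$ are therefore $\cO(h^\infty).$
With (\ref{trace}) this gives
\[\vol K\leq(2\pi h)^n\tr Op_h(a)^2+o(1)\leq\vol O+o(1).\]
Thus $\vol K\leq\vol\kappa^{-1}(K).$
The opposite inequality follows by considering $U^{-1}.$
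\epf

\section{The Converse of Egorov's Theorem}\label{srig}

\begin{Th}\label{trig}
Let $\kappa:O_1\to O_2$ be a diffeomorphism between open sets $O_j\subset T^*X_j.$
Let $U:L^2(X_1)\to L^2(X_2)$ be invertible with $\|U\|,\|U^{-1}\|\leq C_0.$
If
\[U^{-1}Op_h(a)U-Op_h(a\circ\kappa)=o(h^{1/3})\quad\text{for all }a\in C_c^\infty(O_2)\]
along some sequence $h\to0,$ then $\kappa$ is symplectic.

More precisely, if $\kappa$ is not symplectic, there are $a_1,a_2,a_3\in C_c^\infty(O_2)$ and $c,h_0>0,$ depending only on $\kappa$ and $C_0,$ such that
\[\max_j\|U^{-1}Op_h(a_j)U-Op_h(a_j\circ\kappa)\|\geq ch^{1/3},\qquad 0<h<h_0.\]
\end{Th}

\noindent{\bf Remark.}\;
The trilinear form in the proof is a trace form of the kind studied by Helton and Howe \cite{HH}, and (\ref{cs}) is a version of the Chern--Simons transgression formula.
The exponent $1/3$ comes from a cubic remainder, as it does in the proof of Onsager's energy conservation criterion in \cite{CET}.

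\pf
For $a_j$ to be chosen below, put $b_j=a_j\circ\kappa$ and
\[A_j=U^{-1}Op_h(a_j)U,\quad B_j=Op_h(b_j),\quad E_j=A_j-B_j,\quad\epsilon=\max_j\|E_j\|.\]
By Lemma \ref{lrank}, $E_j$ differs by $\cO(h^\infty)$ in trace norm from an operator of rank $\cO(h^{-n}).$
Hence
\begin{equation}\label{etr}
\|E_j\|_{\tr}\leq C\epsilon h^{-n}+\cO(h^\infty).
\end{equation}

If $\kappa$ does not preserve volume, choose $a_1$ with $\int a_1\neq\int b_1.$
Then $|\tr E_1|\geq ch^{-n}$ by (\ref{trace}), and (\ref{etr}) bounds $\epsilon$ from below by a positive constant.

Suppose that $\kappa$ preserves volume but is not symplectic.
Choose $a_2,a_3$ with $\{a_2,a_3\}\circ\kappa\neq\{b_2,b_3\},$ and then $a_1$ so that
\[\gamma=\int a_1\{a_2,a_3\}-\int b_1\{b_2,b_3\}=\int b_1\big(\{a_2,a_3\}\circ\kappa-\{b_2,b_3\}\big)\neq0.\]
The form $\tau(T_1,T_2,T_3)=\tr(T_1[T_2,T_3])$ is invariant under conjugation and under cyclic permutations of its arguments.
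Consider the cubic polynomial
\[f(t)=\tau(B_1+tE_1,B_2+tE_2,B_3+tE_3).\]
By (\ref{calc}) and (\ref{trace}),
\begin{equation}\label{main}
f(1)-f(0)=\frac hi(2\pi h)^{-n}(\gamma+\cO(h)).
\end{equation}
The leading coefficient of $f$ is $\tau(E_1,E_2,E_3),$ so
\begin{equation}\label{cs}
f(1)-f(0)=\tfrac12\big(f'(0)+f'(1)\big)-\tfrac12\tau(E_1,E_2,E_3).
\end{equation}
Summing over the cyclic permutations $(j,k,l)$ of $(1,2,3),$ we have
\[f'(0)=\sum\tr(E_j[B_k,B_l]),\qquad f'(1)=\sum\tr(E_j[A_k,A_l]).\]
All the commutators here have trace norm $\cO(h^{1-n}),$ so $|f'(0)|+|f'(1)|\leq C\epsilon h^{1-n}.$
By (\ref{etr}), $|\tau(E_1,E_2,E_3)|\leq C\epsilon^3h^{-n}+\cO(h^\infty).$
Comparing (\ref{main}) with (\ref{cs}), we obtain
\[|\gamma|\leq C\big(h+\epsilon+\epsilon^3/h\big),\]
and therefore $\epsilon\geq ch^{1/3}$ for small $h.$
\epf

\section{Quantization of Volume Preserving Maps}\label{sflex}
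We cut phase space into cubes of side $r=(2\pi hN)^{1/2},$ each of which carries $N^n$ states.
All but a fraction $\cO(1/N)$ of them can be attached to individual cubes and moved by permuting the cubes.
The remaining ones will be moved in $M$ small steps performed simultaneously, each step borrowing its own share of the attached states.
The resulting error is $\cO(r+1/M),$ and there is room for $M$ of the order of $N.$
The two errors balance when $N$ is of the order of $h^{-1/3}.$

\subsection{A Lattice Model of Phase Space}
We equip certain Hilbert spaces with self-adjoint {\it coordinates} $Z=(Z_l).$
On $H_N=L^2(\R_t)$ they are $t/N$ and $D_t/2\pi.$
On $\ell^2(\Z^2;\C^d)$ they are the multiplications by the two components of the lattice point $(m,k).$
Direct sums and tensor products inherit coordinates, and in each case there is an evident space of Schwartz vectors.

\begin{Def}
A family of operators $T$ between such spaces, indexed by $N,$ is local if it preserves Schwartz vectors and if $T$ and each operator obtained from it by finitely many of the operations $T\mapsto Z_lT-TZ_l$ are bounded uniformly in $N.$
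\end{Def}

By the Leibniz rule, compositions, direct sums, and tensor products of local families are local.

\begin{Lem}\label{lframe}
For $N\geq2$ there are finite-dimensional Hilbert spaces $V,V'$ with $\dim V'\geq c_nN\dim V,$ and a local isometry
\[J:H_N^{\otimes n}\to\ell^2(\Z^{2n};V)\oplus\ell^2(\Z^{2n};V')\]
with range $\Ran P\oplus\ell^2(\Z^{2n};V').$
Here $P$ is an orthogonal projection whose matrix entries satisfy, for every $k$ and uniformly in $N,$
\begin{equation}\label{decay}
\|P_{\lambda\mu}\|\leq C_k\langle\lambda-\mu\rangle^{-k},\qquad\lambda,\mu\in\Z^{2n}.
\end{equation}
\end{Lem}

\noindent{\bf Remark.}\;
The summand $\Ran P$ reflects the topological obstruction to localized orthonormal bases; see \cite{HL}.
Localized orthonormal systems which span most of the states were used by Halliwell \cite{Ha}.
The proof below rewires a line into a shorter line and a collection of circles, in the manner of Berg \cite{Be}, and then applies the tight frames of \cite{DGM}.

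\pf
We begin with $n=1.$
For $v\in H_N$ and $m\in\Z$ put
\[F_m(s)=\big(v(Nm+j+s)\big)_{j=0}^{N-1}\in\C^N.\]
Write the cyclic shift $(f_j)\mapsto(f_{j-1})$ of $\C^N$ as $e^{iB},$ with $B=B^*$ and $\|B\|\leq\pi.$
Fix a smooth real function $\beta$ equal to $0$ for $s\leq1/3$ and to $1$ for $s\geq2/3,$ and set $G_m(s)=e^{i\beta(s)B}F_m(s).$
For $|s|<1/3$ we then have
\begin{equation}\label{glue}
G_m(1+s)_j=G_m(s)_j\quad(1\leq j<N),\qquad G_m(1+s)_0=G_{m+1}(s)_0.
\end{equation}
Define $w(m+s)=G_m(s)_0$ for $0\leq s<1,$ and
\[c_j(m,k)=\int_0^1G_m(s)_je^{-2\pi iks}ds,\qquad1\leq j<N.\]
The map $J_0v=(w,c)$ is unitary from $H_N$ onto $H_1\oplus\ell^2(\Z^2;\C^{N-1}).$
By (\ref{glue}) it preserves Schwartz vectors.

To see that $J_0$ is local, identify both spaces with $\ell^2(\Z;L^2((0,1);\C^N)),$ by means of $F$ and $G$ respectively.
Then $J_0$ is multiplication by the matrix $A(s)=e^{i\beta(s)B}.$
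The first coordinate is $m+\diag((j+s)/N)_{j}$ on the source and $m+\diag(s,0,\dots,0)$ on the target.
On Schwartz vectors the second coordinate is $D_s/2\pi$ on both.
The two commutator operations thus replace $A$ by
\[\diag(s,0,\dots,0)A-A\diag((j+s)/N)_j\qquad\text{and}\qquad D_sA/2\pi.\]
Since $\|B\|\leq\pi,$ each derivative of $A$ is bounded uniformly in $N,$ and both operations preserve this property.

Next choose a real $g\in C_c^\infty((-1,1))$ with $\sum_mg(t-m)^2=1,$ and define $\Gamma:H_1\to\ell^2(\Z^2;\C^2)$ by
\[(\Gamma w)_\eta(m,k)=\frac1{\sqrt2}\int w(t)g(t-m)e^{-2\pi i(k+\eta)t}dt,\qquad\eta\in\{0,\tfrac12\}.\]
Parseval's identity on intervals of length $2$ shows that $\Gamma$ is an isometry.
The commutator operations replace $g$ by $-tg$ and by $D_tg/2\pi-\eta g,$ so $\Gamma$ is local.
The entries of $p=\Gamma\Gamma^*$ are Fourier coefficients of the functions $g(t-m)g(t-m'),$ and hence satisfy (\ref{decay}).

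For general $n$ let $J=((\Gamma\oplus I)J_0)^{\otimes n}.$
Its target has fiber $(\C^2\oplus\C^{N-1})^{\otimes n}.$
Let $V'=(\C^{N-1})^{\otimes n}$ and let $V$ be the orthogonal complement of $V'.$
Then $JJ^*=(p\oplus I)^{\otimes n}$ has the form $P\oplus I$ with $P$ satisfying (\ref{decay}).
Finally, $\dim V'=(N-1)^n$ and $\dim V\leq2n(N+1)^{n-1}.$
\epf

From now on
\[N=\lceil h^{-1/3}\rceil,\qquad r=(2\pi hN)^{1/2}=\cO(h^{1/3}).\]
The substitution $x=rt/N$ identifies $L^2(\R^n)$ with $H_N^{\otimes n}$ and the operators $(x,hD_x)$ with $rZ.$
A function $a$ on $\R^{2n}$ will act on $\ell^2(\Z^{2n})$ as multiplication by $a(r\lambda).$

\begin{Lem}\label{lint}
For $a$ in a bounded subset of $C_c^\infty(\R^{2n})$ we have, uniformly,
\begin{equation}\label{j1}
aJ-JOp_h(a)=\cO(r).
\end{equation}
If $b$ is smooth and constant outside a compact set, and $F$ is a closed set disjoint from $\supp b,$ then
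\begin{equation}\label{j2}
{\bf1}_FJOp_h(b)=\cO(h^\infty).
\end{equation}
\end{Lem}

\pf
Let $T$ be a local family acting between the same spaces as $J,$ and put $d_aT=aT-TOp_h(a).$
Write $a(z)=\int\tilde a(\theta)e^{i\theta\cdot z}d\theta,$ so that $Op_h(a)=\int\tilde a(\theta)e^{ir\theta\cdot Z}d\theta.$
Duhamel's formula gives
\[d_aT=ir\sum_l\int\!\!\int_0^1\theta_l\tilde a(\theta)\,e^{isr\theta\cdot Z}(Z_lT-TZ_l)e^{i(1-s)r\theta\cdot Z}ds\,d\theta.\]
On either space, the commutator of $Z_l$ with $e^{i\theta\cdot Z}$ is $e^{i\theta\cdot Z}$ times a scalar of modulus at most $|\theta|.$
Since $\tilde a$ decays rapidly, $r^{-1}d_aT$ is again local.
This proves (\ref{j1}) and, by iteration, that $d_a^kJ=\cO(r^k)$ for every $k.$

Adding a constant to $a$ does not change $d_a.$
We may therefore apply the last estimate to a function $a$ which is constant outside a compact set, vanishes on $F,$ and equals $1$ near $\supp b.$
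Then
\[(-1)^k{\bf1}_F(d_a^kJ)Op_h(b)={\bf1}_FJOp_h(a)^kOp_h(b)={\bf1}_FJOp_h(b)+\cO(h^\infty),\]
and (\ref{j2}) follows.
\epf

\subsection{Quantizing an Isotopy}
All isotopies below start at the identity and are parametrized by $s\in[0,1].$
An isotopy is supported in $K$ if it fixes every point outside $K.$

\begin{Lem}\label{liso}
Let $\kappa_s$ be an isotopy of volume preserving homeomorphisms of $\R^{2n},$ supported in a compact set $K,$ and let $\kappa=\kappa_1.$
There are unitary operators $U$ on $L^2(\R^n)$ with the following properties.
\begin{enumerate}[(a)]
\item $U$ transports wavefront sets by $\kappa.$
\item $U-I=Op_h(\chi)(U-I)Op_h(\chi)+\cO(h^\infty)$ whenever $\chi\in C_c^\infty$ equals $1$ near $K.$
\item If $\kappa$ is a diffeomorphism and $\kappa_s(z),$ $\kappa_s^{-1}(z)$ are Lipschitz functions of $(s,z),$ then, uniformly for $a$ in bounded subsets of $C_c^\infty,$
\begin{equation}\label{eg}
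Op_h(a)U-UOp_h(a\circ\kappa)=\cO(h^{1/3}).
\end{equation}
\end{enumerate}
\end{Lem}

\noindent{\bf Remark.}\;
The approximation of volume preserving maps by permutations of cubes is due to Lax \cite{L}.
The operator $\Sigma$ below performs a finite Eilenberg swindle, a device familiar from controlled $K$-theory; see for instance \cite{OY}.
There one is free to add auxiliary summands. Here they must be found inside $L^2(\R^n),$ and this is what fixes the exponent.

\pf
Let $M=\lfloor\dim V'/\dim V\rfloor,$ so that $1/M=\cO(h^{1/3}).$
Put $Q_\lambda=r(\lambda+[0,1)^{2n})$ and $\Lambda=\{\lambda\in\Z^{2n}:Q_\lambda\cap K\neq\emptyset\}.$
The union of the cubes $Q_\lambda,$ $\lambda\in\Lambda,$ is invariant under the isotopy.
For $j=0,\dots,M$ the matrix
\[\big(r^{-2n}\vol(\kappa_{j/M}(Q_\lambda)\cap Q_\mu)\big)_{\lambda,\mu\in\Lambda}\]
is therefore doubly stochastic, and by Birkhoff's theorem it is a convex combination of permutation matrices.
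Hence there is a permutation $\sigma_j$ of $\Z^{2n},$ trivial outside $\Lambda,$ such that $\kappa_{j/M}(Q_\lambda)$ meets $Q_{\sigma_j(\lambda)}$ for all $\lambda.$
In particular $\sigma_0$ is the identity, and
\begin{equation}\label{lax}
\sup_{j,\lambda}\big|r\sigma_j^{\pm1}(\lambda)-\kappa_{j/M}^{\pm1}(r\lambda)\big|=o(1).
\end{equation}
Under the hypothesis of (c) the left side is $\cO(r).$
Let $S_j$ be the unitary operator $(S_jf)(\lambda)=f(\sigma_j^{-1}(\lambda)).$

Fix an orthogonal decomposition $V'\simeq V^M\oplus V''.$
Elements of the target of $J$ are then written $f=(f_0,f_1,\dots,f_M;f''),$ with $f_j\in\ell^2(\Z^{2n};V),$ and $\Ran J=\{f:Pf_0=f_0\}.$
Define three unitary operators on this space by
\begin{gather*}
(\Sigma f)_j=(I-P)f_j+Pf_{j-1}\quad(j\text{ modulo }M+1),\qquad(\Sigma f)''=f'',\\
L_1=\diag(I,S_1,\dots,S_M;S_M),\\
L_2=\diag(I,S_MS_0^{-1},\dots,S_MS_{M-1}^{-1};I).
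\end{gather*}
Each of them is the identity on $(\Ran J)^\perp,$ and so restricts to a unitary operator on $\Ran J.$
Consequently
\[U=J^*L_2\Sigma L_1\Sigma^{-1}J\]
is unitary.
On $\Ran J$ the product $L_2\Sigma L_1$ agrees with the operator $W$ given by
\begin{equation}\label{blocks}
\begin{aligned}
(Wf)_0&=PS_Mf_M,\qquad(Wf)''=S_Mf'',\\
(Wf)_j&=S_MS_{j-1}^{-1}\big((I-P)S_jf_j+PS_{j-1}f_{j-1}\big),\qquad1\leq j\leq M.
\end{aligned}
\end{equation}
Thus $U=J^*W\Sigma^{-1}J.$
The operators $W$ and $\Sigma^{\pm1}$ have at most two nonzero blocks in each row and column.
Estimates for their blocks therefore give estimates for the whole operators, with constants independent of $M.$

We first prove (c).
For a bounded Lipschitz function $b,$ the estimate (\ref{decay}) with Schur's test, and (\ref{lax}), give
\[[b,P]=\cO(r),\qquad bS_j^{\pm1}-S_j^{\pm1}(b\circ\kappa_{j/M}^{\pm1})=\cO(r),\]
with constants proportional to the Lipschitz constant of $b.$
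Moving $a$ through a block $T$ of (\ref{blocks}) one factor at a time, we find $aT=Ta'+\cO(r),$ where $a'$ is either $a\circ\kappa$ or
\[a\circ\kappa\circ\kappa_{(j-1)/M}^{-1}\circ\kappa_{j/M}=a\circ\kappa+\cO(1/M).\]
Also $[a\circ\kappa,\Sigma^{-1}]=\cO(r).$
Hence $aW\Sigma^{-1}-W\Sigma^{-1}(a\circ\kappa)=\cO(r+1/M),$ and (\ref{eg}) follows from (\ref{j1}) and its adjoint.

For (a) and (b), delete the entries $P_{\lambda\mu}$ with $|\lambda-\mu|>r^{-1/2}.$
By (\ref{decay}) this changes $P,$ $\Sigma^{\pm1},$ and $W$ by $\cO(h^\infty).$
By (\ref{lax}), (\ref{blocks}), and the uniform continuity of $\kappa_s^{\pm1}(z)$ in $(s,z),$ the $(\lambda,\mu)$ entry of the modified $W\Sigma^{-1}$ vanishes unless $|r\lambda-\kappa(r\mu)|\leq\epsilon(h),$ for some $\epsilon(h)\to0.$
Let $a,b$ be as in (\ref{crit}).
Choose compact neighborhoods $F_1$ of $\supp a$ and $F_2$ of $\kappa^{-1}(F_1)$ such that $b=1$ near $F_2.$
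By (\ref{j2}) and what was just shown,
\[Op_h(a)U=Op_h(a)J^*{\bf1}_{F_1}W\Sigma^{-1}{\bf1}_{F_2}J+\cO(h^\infty).\]
Another application of (\ref{j2}) gives ${\bf1}_{F_2}J(I-Op_h(b))=\cO(h^\infty),$ and (\ref{crit}) follows.
The same argument applies to $U^*$ and $\kappa^{-1},$ so Lemma \ref{lcrit} yields (a).

Lastly,
\[L_2\Sigma L_1\Sigma^{-1}-I=(L_2-I)\Sigma L_1\Sigma^{-1}+\Sigma(L_1-I)\Sigma^{-1},\]
and the entries of $L_1-I$ and $L_2-I$ vanish outside $\Lambda\times\Lambda.$
After the same modification, the entries of the right side vanish unless both $r\lambda$ and $r\mu$ are within $o(1)$ of $K.$
Now (b) follows from (\ref{j2}).
\epf

\begin{Lem}\label{lchart}
Let $X$ be compact and let $Y\subset X$ be an open set diffeomorphic to an open subset of $\R^n.$
Let $\kappa_s$ be a smooth volume preserving isotopy of $T^*X$ supported in a compact set $K\subset T^*Y.$
Then there are unitary operators on $L^2(X)$ with the properties (a), (b), (c) of Lemma \ref{liso}.
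\end{Lem}

\pf
We regard $L^2(Y)$ as a subspace of both $L^2(X)$ and $L^2(\R^n),$ and let $U_0$ be the operator on $L^2(\R^n)$ given by Lemma \ref{liso}.
Take $\chi\in C_c^\infty(T^*Y)$ equal to $1$ near $K,$ and $\psi\in C_c^\infty(Y)$ equal to $1$ near the projection of $\supp\chi.$
With $A=\psi Op_h(\chi)\psi$ we have, on $\R^n,$
\[U_1:=I+A(U_0-I)A=U_0+\cO(h^\infty).\]
In particular $U_1$ is independent of $\chi$ and $\psi$ modulo $\cO(h^\infty).$
It preserves $L^2(Y)$ and is the identity on the orthogonal complement.
It can therefore be viewed as an operator on $L^2(X),$ where it is unitary up to $\cO(h^\infty).$
We set $U=U_1(U_1^*U_1)^{-1/2}=U_1+\cO(h^\infty).$

Property (b) follows by shrinking the support of $\chi.$
It implies (\ref{iwf}) outside $K,$ and (\ref{eg}) for symbols vanishing near $K.$
The wavefront set is local and independent of the coordinates, and so is $Op_h(a)$ modulo $\cO(h).$
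Hence (\ref{iwf}) near $K,$ and (\ref{eg}) for $a\in C_c^\infty(T^*Y),$ follow from the same statements for $U_0.$
A partition of unity completes the proof.
\epf

\subsection{Egorov's Theorem for Volume Preserving Maps}

\begin{Th}\label{tflex}
Let $\kappa$ be a compactly supported homeomorphism of $T^*X.$
If $X$ is compact, assume that $\kappa$ is the endpoint of a compactly supported smooth isotopy.
Then some family of operators transports wavefront sets by $\kappa$ if and only if $\kappa$ preserves volume.

In that case the family can be chosen unitary and, if $\kappa$ is a diffeomorphism, such that in addition
\[U^{-1}Op_h(a)U=Op_h(a\circ\kappa)+\cO(h^{1/3})\quad\text{for all }a\in C_c^\infty(T^*X).\]
\end{Th}

\pf
Necessity is Lemma \ref{lvol}, so let $\kappa$ preserve volume.
For $X=\R^n$ we apply Lemma \ref{liso} to the Alexander isotopy $\kappa_s(z)=s\kappa(z/s).$
It preserves volume and is supported in a fixed ball.
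If $\kappa$ is a diffeomorphism, then $\kappa_s^{\pm1}(z)$ are Lipschitz in $(s,z).$

Let $X$ be compact.
The desired properties are stable under composition, so it suffices to factor $\kappa$ into maps covered by Lemma \ref{lchart}.
This is the usual fragmentation argument \cite{Ba}.
By Moser's method \cite{Mo} we may take the isotopy to be volume preserving.
If $v_s$ is its generator, then $\iota_{v_s}\Omega$ is a closed form with compact support.

By Poincar\'e duality $H_c^{2n-1}(T^*X)\simeq H_1(X;\R).$
The latter space is spanned by embedded loops with trivial normal bundle, since an orientation reversing loop can be replaced by an embedded loop running twice along it.
Such a loop has a neighborhood $Y\simeq\mathbb{S}^1\times\R^{n-1},$ which embeds in $\R^n,$ and its dual class has a representative compactly supported in $T^*Y.$
With finitely many such representatives $\eta_i$ we can write
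\[\iota_{v_s}\Omega=\sum c_i(s)\eta_i+d\alpha_s,\]
where $c_i$ and $\alpha_s$ depend smoothly on $s$ and $\alpha_s$ is supported in a fixed compact set.
Applying a partition of unity to $\alpha_s,$ we obtain $v_s=v_s^1+\dots+v_s^m.$
Here each $v_s^i$ is divergence free and compactly supported in $T^*Y_i,$ with $Y_i$ as in Lemma \ref{lchart}.

Divide $[0,1]$ into short intervals.
On one of them let $\varphi_s^i$ be the flow of $v_s^1+\dots+v_s^i,$ with $\varphi_s^0$ the identity.
Then $\varphi^m_s$ is the composition of the isotopies $(\varphi_s^{i-1})^{-1}\circ\varphi_s^i,$ $i=1,\dots,m.$
The $i$-th of them is generated by $(\varphi_s^{i-1})^*v_s^i,$ and so is compactly supported in $T^*Y_i$ if the interval is short enough.
\epf

\rmk
For $0<\epsilon<1$ consider the map
\[(x_1,\xi_1,x_2,\xi_2)\mapsto(\epsilon x_1,\epsilon\xi_1,x_2/\epsilon,\xi_2/\epsilon).\]
It is generated by a divergence free vector field $v.$
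Cutting off a primitive of $\iota_v\Omega,$ we obtain a compactly supported volume preserving diffeomorphism which agrees with it on the unit ball.
Theorem \ref{tflex} quantizes this diffeomorphism, although it squeezes the ball into the cylinder $x_1^2+\xi_1^2\leq\epsilon^2.$
By Gromov's theorem \cite{Gr} it is not even a uniform limit of symplectomorphisms.

\section{The Homogeneous Case}\label{shom}
In this section $X$ is compact and carries a Riemannian metric, with Laplacian $\Delta\geq0$ and Sobolev spaces $H^s.$
We write $WF(u)\subset S^*X$ for the wavefront set of a distribution \cite{H}.
We let $\mathcal{A}$ be the Fr\'echet space of symbols in $S^0_{1,0}(T^*X)$ which vanish for $|\xi|\leq1.$

A diffeomorphism $\kappa$ of $S^*X$ has a unique lift $\tilde\kappa$ to $T^*X\setminus0$ which is homogeneous of degree one and preserves volume.
In polar coordinates it is $(\rho,w)\mapsto(\rho|\det d\kappa(w)|^{-1/n},\kappa(w)),$ the Jacobian being taken for the Liouville measure on the unit cosphere bundle.

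\begin{Th}\label{thom}
Let $\kappa$ be a diffeomorphism of $S^*X$ smoothly isotopic to the identity.
There is a unitary operator $U$ on $L^2(X),$ which is an isomorphism of every $H^s,$ such that
\[WF(Uu)=\kappa(WF(u))\quad\text{for all }u\in\mathcal{D}'(X),\]
and such that, for all $a\in\mathcal{A}$ and $s\in\R,$
\[R(a):=Op_1(a)U-UOp_1(a\circ\tilde\kappa):H^s\to H^{s+1/3}.\]

Conversely, let $U$ be any operator which is an isomorphism of every $H^s.$
If there is $\sigma>1/3$ such that $R(a):L^2\to H^\sigma$ for all $a\in\mathcal{A},$ then $\tilde\kappa$ is symplectic, and so $\kappa$ is a contact transformation.
\end{Th}

\noindent{\bf Remark.}\;
For homogeneous symbols, a unitary operator with $R(a)$ compact is provided by the theory of Brown, Douglas, and Fillmore \cite{BDF}.
Related results for matrices, with remainder $o(1),$ are found in \cite{GL}.
Such statements give no gain of derivatives and do not control the $C^\infty$ wavefront set.
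Some topological hypothesis on $\kappa$ is needed, because compactness of $R(a)$ forces $\kappa$ to preserve the index of elliptic systems.
We do not determine the weakest one.

\pf
Lift the isotopy to $T^*X\setminus0$ as above and let $v_s$ be its generator.
The closed form $\iota_{v_s}\Omega$ is homogeneous of degree $n,$ so it equals $d\alpha_s$ with $\alpha_s=n^{-1}\iota_{\xi\cdot\partial_\xi}\iota_{v_s}\Omega.$
Let $\delta(x,\xi)=(x,2\xi).$
We apply to $\alpha_s$ a fine partition of unity on the compact quotient $(T^*X\setminus0)/\delta.$
This writes $v_s$ as a finite sum of $\delta$-invariant divergence free fields.
The last step of the proof of Theorem \ref{tflex} then factors $\tilde\kappa$ into finitely many maps of the form
\[\varphi=\prod_{j\in\Z}\delta^j\circ\varphi_0\circ\delta^{-j}.\]
Here $\varphi_0$ is the endpoint of an isotopy as in Lemma \ref{lchart}, supported in a compact subset of a shell $\{c<|\xi|<2c\}.$
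The factors in the product thus have disjoint supports.

Consider one such $\varphi.$
Let $U_j$ be the operator which Lemma \ref{lchart} associates to $\varphi_0$ and $h=2^{-j},$ and let $\Pi_j$ be the spectral projection of $\sqrt\Delta$ for $[2^jc,2^{j+1}c).$
If $\chi$ is compactly supported in the shell, the functional calculus gives $(I-\Pi_j)Op_h(\chi)=\cO(h^\infty).$
By property (b), $U_j-I=\Pi_j(U_j-I)\Pi_j+\cO(h^\infty).$
For large $j$ we replace $U_j$ by the unitary part of $I+\Pi_j(U_j-I)\Pi_j,$ which changes it by $\cO(h^\infty).$
For the other $j$ we replace it by $I.$
The operator $U_\varphi=\prod_jU_j$ is unitary and commutes with every $\Pi_j.$
It is therefore an isomorphism of every $H^s.$

Now let $h=2^{-k}$ and $a\in C_c^\infty(T^*X\setminus0).$
There is an $l_0,$ depending only on $\supp a,$ such that in a product with $Op_h(a)$ on either side, $U_\varphi$ can be replaced by $\prod_{|l|\leq l_0}U_{k+l}$ with error $\cO(h^\infty).$
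Since $Op_h(a)=Op_{2^{-l}h}(a\circ\delta^l),$ the family $U_{k+l}$ satisfies (\ref{crit}) and (\ref{eg}), with parameter $h=2^{-k},$ for the map $\delta^l\circ\varphi_0\circ\delta^{-l}.$
Hence $(U_\varphi,\varphi)$ and $(U_\varphi^{-1},\varphi^{-1})$ satisfy (\ref{crit}) and (\ref{eg}) for $h=2^{-k}$ and symbols in $C_c^\infty(T^*X\setminus0).$
Let $U$ be the product of the finitely many operators $U_\varphi.$
The same estimates then hold for $(U,\tilde\kappa)$ and $(U^{-1},\tilde\kappa^{-1}).$

We turn to the wavefront sets.
By dyadic decomposition, an open cone $G$ is disjoint from $WF(u)$ if and only if $\|Op_h(a)u\|=\cO(h^\infty)$ along $h=2^{-k}$ for every $a\in C_c^\infty(G).$
Suppose that this holds and that $u\in H^{-m}.$
Given $a\in C_c^\infty(\tilde\kappa(G)),$ choose $b\in C_c^\infty(G)$ equal to $1$ near $\tilde\kappa^{-1}(\supp a).$
The operator $Op_h(a)U(I-Op_h(b))$ is $\cO(h^\infty)$ on $L^2$ and polynomially bounded from $H^{-2m}$ to $L^2.$
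By interpolation it is $\cO(h^\infty)$ from $H^{-m}$ to $L^2,$ so that $\|Op_h(a)Uu\|=\cO(h^\infty).$
Thus $WF(Uu)\subset\kappa(WF(u)),$ and the same argument for $U^{-1}$ gives equality.

For $a\in\mathcal{A}$ write $a(x,\xi)=\sum_{k\geq0}a_k(x,2^{-k}\xi),$ with $a_k$ bounded in $C_c^\infty(T^*X\setminus0).$
Then $R(a)=\sum R_k,$ where $\|R_k\|\leq C2^{-k/3}$ by (\ref{eg}).
Let $\Pi_k'$ be the spectral projection of $\sqrt\Delta$ for $[2^k/C_1,2^kC_1],$ with $C_1$ large.
The operator $U$ changes frequencies by at most a fixed factor, so $R_k-\Pi_k'R_k\Pi_k'$ is $\cO(2^{-km})$ from $H^{-m}$ to $H^m$ for every $m.$
The intervals defining $\Pi_k'$ have bounded overlap, and we conclude that $R(a):H^s\to H^{s+1/3}.$

For the converse, the closed graph theorem shows that $a\mapsto R(a)$ is continuous from $\mathcal{A}$ to the bounded operators from $L^2$ to $H^\sigma.$
Let $a\in C_c^\infty(T^*X\setminus0).$
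The symbols $a(x,h\xi)$ are bounded in $\mathcal{A}$ for small $h,$ so
\[Op_h(a)U-UOp_h(a\circ\tilde\kappa)\]
is uniformly bounded from $L^2$ to $H^\sigma.$
Each of its two terms is $\cO(h^m)$ from $L^2$ to $H^{-m}.$
By interpolation its norm on $L^2$ is $\cO(h^{m\sigma/(m+\sigma)}),$ which is $o(h^{1/3})$ for large $m.$
Theorem \ref{trig}, with $O_1=O_2=T^*X\setminus0,$ shows that $\tilde\kappa$ is symplectic.
\epf

\end{document}
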